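\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\normalfont(\alph*),itemsep=0pt}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem{Par}[equation]{}

\DeclareMathOperator{\Cond}{Cond}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\GAL}{\mathbf{Gal}}
\newcommand{\et}{\textup{\'et}}
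\newcommand{\proet}{\textup{pro\'et}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\Pc}{\Pi^{\mathrm{cond}}}
\newcommand{\Pe}{\widehat\Pi^{\et}}
\newcommand{\Zh}{\widehat{\mathbf Z}}
\newcommand{\Fh}{\widehat F}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\A}{\mathbf A}
\newcommand{\Nb}{\mathbf N_\infty}

\title{\textbf{Recovering the \'etale homotopy type from the Galois category by contracting the affine line}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Inverting all morphisms in the condensed Galois category of a scheme produces its condensed homotopy type, which computes pro-\'etale cohomology with arbitrary condensed coefficients. It is far from the \'etale homotopy type: even the affine line over $\Qb$ is not contractible. We prove that this one example accounts for the whole difference. For every countable irreducible geometrically unibranch scheme, of any characteristic, nullifying the affine line in the condensed homotopy type gives exactly the profinite \'etale homotopy type of Artin and Mazur. No completion or truncation is performed, and the fundamental group is arbitrary. For singular varieties, the same operation gives a homotopy type that retains the pro-\'etale fundamental group and satisfies the K\"unneth formula. It is the universal product-preserving localisation for which the K\"unneth formula holds. We also compute the condensed homotopy type of the affine line explicitly.
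\end{abstract}

\section*{Introduction}

\subsection*{Background}
The \'etale homotopy type of a scheme is a pro-object in spaces, and Artin and Mazur proved that its homotopy groups are profinite when the scheme is connected, Noetherian, and geometrically unibranch \cite[Thm.~11.1]{AM}. Bhatt and Scholze suggested refining it by means of the pro-\'etale topology \cite[Rmk.~4.2.9]{BS}; see also \cite[App.~A]{HRS}.

Exodromy gives a concise form to this refinement. Barwick, Glasman, and Haine \cite{BGH} attach to a qcqs scheme $X$ its \emph{Galois category} $\GAL(X)$, a condensed category of geometric points and specialisations. Wolf \cite{Wolf} identified the pro-\'etale hypersheaves on $X$ with the continuous representations of $\GAL(X)$. Van Dobben de Bruyn \cite{vDdB} reproved and extended this theorem by describing $\GAL(X)$ in terms of w-strictly local schemes. The \emph{condensed homotopy type} of $X$ is the classifying space
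\[
\Pc(X)=B\GAL(X)\in\Cond(\mathcal S).
\]
It satisfies $\Map(\Pc(X),Z)\simeq\Gamma(X_\proet,Z)$ for every condensed space $Z$. Regarding the profinite \'etale homotopy type $\Pe(X)$ as a condensed space, one gets a comparison map
\[
c_X\colon\Pc(X)\to\Pe(X).
\]
This map is not an equivalence even in the simplest examples. Its effect on fundamental groups is described in \cite[Thm.~1.8 and Thm.~1.10]{HHLMMW}:

\begin{thm*}[Haine--Holzschuh--Lara--Mair--Martini--Wolf]
The group $\pi_1\Pc(\A^1_{\mathbf C})$ is nontrivial. If $X$ is qcqs, irreducible, and geometrically unibranch, then $c_X$ identifies $\pi_1^\et(X)$ with the maximal quasi-separated quotient of $\pi_1\Pc(X)$.
\end{thm*}

Mair showed that $\pi_1\Pc(\Spec\mathbf Z)$ is nontrivial as well \cite{Mair}. The goal set out in \cite[\S1.1]{HHLMMW} is a homotopy type that refines the pro-\'etale fundamental group and keeps the key properties of the \'etale homotopy type. The theorem above repairs the fundamental group. It leaves open what goes wrong in the rest of the homotopy type, and whether there is a canonical way to remove it.

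\subsection*{Main results}
We show that everything that goes wrong is generated by a single space, namely
\[
W=\Pc(\A^1_{\Qb}).
\]
Call a condensed space $Z$ \emph{null} if the map $Z\to Z^W$ is an equivalence. In other words, $\Gamma((S\times\A^1_{\Qb})_\proet,Z)\simeq Z(S)$ for every profinite set $S$. Write $L$ for the reflection onto null spaces, and call $Y$ \emph{acyclic} if $LY\simeq *$. This is a nullification in the sense of Bousfield and Dror Farjoun \cite{Bousfield,Farjoun}, of which Quillen's plus construction is the best known example. We call a scheme \emph{countable} if it is qcqs and the coordinate rings of its affine opens are countable.

\begin{thm}[Theorem \ref{Thm comparison}]\label{thm 1}
Let $X$ be a countable geometrically unibranch scheme with finitely many irreducible components. Then $c_X$ induces an equivalence
\[
L\Pc(X)\xrightarrow{\sim}\Pe(X),
\]
and the fibres of $c_X$ are acyclic.
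\end{thm}

Thus, a coefficient object that has the expected cohomology on the affine line over $\Qb$ has the expected cohomology on all these schemes: if $Z$ is null, then
\[
\Gamma(X_\proet,Z)\simeq\Map(\Pe(X),Z).
\]
Here $Z$ need not be truncated, nilpotent, or torsion, and its homotopy groups need not be quasi-separated. The scheme $X$ may have positive or mixed characteristic, and the right hand side includes all wild ramification. Note that $L$ is not a completion functor: it fixes every condensed set, the discrete spaces $K(\mathbf Z,n)$, and $B\mathrm{GL}_n(\mathbf Q_\ell)$ (Lemma \ref{Lem null}).

The space being contracted has a simple description. For a set $D$, write $D_\infty$ for its one-point compactification, pointed at $\infty$, and write $\Fh(S)$ for the free profinite group on a pointed profinite set $S$.

\begin{thm}[Theorem \ref{Thm line}]\label{thm 2}
If $k$ is an algebraically closed field of characteristic $0$, then
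\[
\Pc(\A^1_k)\simeq\cofib\big(k_\infty\wedge B\Zh\to B\Fh(k_\infty)\big).
\]
\end{thm}

On underlying fundamental groups, this recovers the computations of \cite[\S7]{HHLMMW} and \cite{Mair} for the affine line.

For an arbitrary countable scheme, we set $\Pi^+(X)=L\Pc(X)$. On singular varieties, this homotopy type combines the fundamental group of Bhatt--Scholze with the geometric theorems of \'etale homotopy theory.

\begin{thm}[Theorem \ref{Thm singular}]\label{thm 3}
Let $X$ and $Y$ be schemes of finite type over a countable algebraically closed field $k$.
\begin{enumerate}
\item If $X$ is connected, the Noohi completion of $\pi_1\Pi^+(X)$ is $\pi_1^\proet(X)$.
\item \textup{(Riemann existence)} If $k\subseteq\mathbf C$ and $X_\bullet\to X$ is a finite hypercover by normal schemes, then $\Pi^+(X)\simeq L\lvert X_\bullet(\mathbf C)^\wedge\rvert$, where $(-)^\wedge$ is profinite completion.
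\item \textup{(K\"unneth formula)} If $k$ has characteristic $0$ or $X$ is proper, then
\[
\Pi^+(X\times_kY)\simeq\Pi^+(X)\times\Pi^+(Y),
\]
and $\Pi^+(X_{k'})\simeq\Pi^+(X)$ for every countable algebraically closed field $k'\supseteq k$.
\end{enumerate}
\end{thm}

Finally, no milder correction will do.

\begin{thm}[Theorem \ref{Thm universal}]\label{thm 4}
Let $L'$ be a localisation of $\Cond(\mathcal S)$ that preserves finite products. Then $L'\Pc$ satisfies the K\"unneth formula for schemes of finite type over $\Qb$ if and only if $L'$ factors through $L$.
\end{thm}

Two recent constructions are related to ours. Ruimy, Tubach, and Wolf \cite{RTW} compare solid sheaves with a solidification of their category of pro-\'etale motives; this is a stable theory with linear coefficients. Carmeli and Kaminski \cite{CK} localise condensed spaces at the maps inverted by solid integral chains. Every map inverted by $L$ is of this kind, but not conversely. Solid chains do not distinguish $\Spec\mathbf Q^{\mathrm{solv}}$ from a point, since its Galois group is perfect and projective, so Theorem \ref{thm 1} is false for a homological localisation.

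\subsection*{Orbit spaces of profinite groups}
The geometry enters the proof of Theorem \ref{thm 1} only through the action of the absolute Galois group of the function field. If a profinite group $G$ acts on a profinite set $H$, write $H_{hG}$ for the homotopy quotient and $H/G$ for the profinite set of orbits, and form the pushout
\[
Q(G,H)=(H/G)\amalg_{H_{hG}}BG.
\]
This is $BG$ with a cone attached along the stabiliser of each orbit. We show in Proposition \ref{Prop unibranch} that $\Pc(X)$ is a geometric realisation of such spaces when $X$ is irreducible and geometrically unibranch. The main technical result is then the following.

\begin{thm}[Theorem \ref{Thm orbit}]\label{thm 5}
If $G$ and $H$ are metrisable, then $LQ(G,H)$ is a profinite homotopy type.
\end{thm}

\subsection*{On countability}
Countable schemes are the qcqs schemes to which the light version of the exodromy theorem of \cite{vDdB} applies. They include all schemes of finite type over $\mathbf Z$ or over a countable field. By Theorem \ref{thm 3}(c), a complex variety also has a well-defined homotopy type, obtained by applying $\Pi^+$ to any model over a countable algebraically closed subfield.

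Countability is used in an essential way in Proposition \ref{Prop free acyclic} and Lemma \ref{Lem families}. We do not know whether Theorem \ref{thm 1} extends to uncountable schemes if one contracts the affine lines over all algebraically closed fields of characteristic $0$.

\subsection*{Outline of the proofs}
The classification of w-strictly local schemes in \cite{vDdB} presents $\GAL(X)$ as a category internal to profinite sets. Slicing over a generic point gives Proposition \ref{Prop unibranch}. For the affine line, the resulting simplicial object is constant, and Theorem \ref{thm 2} follows from the structure of the absolute Galois group of $k(t)$.

For a pointed profinite set $S$, let $W(S)$ be the cofibre of $S\wedge B\Zh\to B\Fh(S)$. Theorem \ref{thm 2} says that $W(\Nb)$ is acyclic, and the first main step deduces that $W(S)$ is acyclic for every metrisable $S$. The argument is a nonabelian version of the telescoping argument by which Clausen and Scholze generate light solid abelian groups from a null sequence; see \cite[\S3]{RC}. To make it work, we interpose between $S\wedge B\Zh$ and $B\Fh(S)$ the classifying space of a condensed group of profinite words in boundedly many letters.

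The second main step is Theorem \ref{thm 5}. If $G$ is a free product $\Fh(S)\amalg\Gamma$, then attaching cones to $BG$ along the generators in $S$ gives a space that fibres over $B\Gamma$ with acyclic fibre $W(\Gamma_+\wedge S)$. We reduce to this case by four simplicial resolutions. These suffice because a geometric realisation of pointed connected profinite homotopy types is again profinite.

\subsection*{Structure of the paper}
In \S1, we collect what we need on condensed spaces and profinite groups. In \S2, we analyse the classifying space of the Galois category and prove Theorem \ref{thm 2}. The two main steps are carried out in \S3.2 and \S3.3, and Theorem \ref{thm 1} is deduced in \S3.4. Theorems \ref{thm 3} and \ref{thm 4} are proved in \S4.

\subsection*{Notational conventions}
We write $\mathcal S$ for the $\infty$-category of spaces and $\mathcal S_\pi$ for that of $\pi$-finite spaces. As in \cite{HHLMMW}, all schemes and profinite sets are small with respect to a fixed uncountable strongly inaccessible cardinal, and $\Cond(\mathcal S)$ is the $\infty$-topos of hypersheaves on profinite sets with values in a larger universe. A profinite set or group is \emph{light} if it is metrisable.

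Colimits are formed in $\Cond(\mathcal S)$ or in its pointed objects. We write $\lvert Y_\bullet\rvert$ for geometric realisation, $Y/A$ for the cofibre of a map $A\to Y$, and $Y_+$ for $Y$ with a disjoint base point. Groups are pointed by their identity element. Maps and actions involving profinite sets are continuous, and $\amalg$ between profinite groups denotes the free profinite product.

\section{Preliminaries}

\subsection{Stalks}
Several colimits below are computed by reducing to ordinary spaces. We recall how this is done.

\begin{Par}\label{Par stalks}
A condensed space is the same thing as a presheaf on extremally disconnected sets that takes finite disjoint unions to products. In this description, limits, sifted colimits, truncations, and homotopy groups are computed sectionwise; see \cite[\S2.1]{HHLMMW}. In particular, Postnikov towers converge.

If $e$ is a point of an extremally disconnected set, the \emph{stalk} of $Y$ at $e$ is $Y_e=\colim_{U\ni e}Y(U)$, where $U$ runs over the clopen neighbourhoods of $e$. The functor $Y\mapsto Y_e$ preserves finite limits, sifted colimits, and finite coproducts, hence all colimits. The stalks are jointly conservative, since equivalences of sheaves of spaces on a profinite set are detected at its points.
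\end{Par}

\begin{Par}\label{Par transfer}
Surjections of profinite sets are effective epimorphisms. Hence, on profinite sets, a stalk functor preserves finite limits, surjections, images, and finite unions of closed subsets. This lets us transfer statements about points of profinite sets to their stalks.

For example, if a profinite group $G$ acts on a profinite set $H$, then $H\to H/G$ and $G\times H\to H\times_{H/G}H$ are surjective, so $(H/G)_e=H_e/G_e$. In the same way, if $T$ is a closed subset of a profinite set $R$, then the cofibre $R/T$ is the pointed profinite set obtained by collapsing $T$. In particular, smash products of pointed profinite sets have their usual meaning.
\end{Par}

\subsection{Profinite homotopy types}

\begin{Par}\label{Par profinite}
The functor $\Pro(\mathcal S_\pi)\to\Cond(\mathcal S)$ that takes a pro-system $(K_i)$ to the limit of the constant sheaves $K_i$ preserves limits and is fully faithful \cite[Ex.~3.3.10]{BH}, \cite[\S13.4]{BGH}. We call the objects of its essential image \emph{profinite homotopy types}.

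The value of $\lim K_i$ on a Stone--\v Cech compactification $\beta I$ is the $I$-th power of the limit of the $K_i$ in $\mathcal S$. Since homotopy groups commute with cofiltered limits of $\pi$-finite spaces, it follows that $\pi_0(\lim K_i)$ is the profinite set $\lim\pi_0K_i$. Likewise, in the pointed case, $\pi_n(\lim K_i)$ is the profinite group $\lim\pi_nK_i$.
\end{Par}

The following converse is known; compare \cite[\S3]{Clausen}.

\begin{Lemma}\label{Lem recognition}
Let $Y$ be a pointed connected condensed space whose homotopy groups are profinite. Then $Y$ is a profinite homotopy type.
\end{Lemma}

\begin{proof}
Set $G=\pi_1Y$. For $n\geq2$, the pair $(G,\pi_nY)$ is a cofiltered limit of pairs $(G_i,M_i)$ of a finite group and a finite module. Comparing homotopy groups using \ref{Par profinite}, we get
\[
BG\simeq\lim BG_i,\qquad K(\pi_nY,n+1)_{hG}\simeq\lim K(M_i,n+1)_{hG_i}.
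\]
The map $\tau_{\leq n}Y\to\tau_{\leq n-1}Y$ is a pullback of the zero section $BG\to K(\pi_nY,n+1)_{hG}$ \cite[\S7.2.2]{HTT}. Profinite homotopy types are stable under limits, so each $\tau_{\leq n}Y$ is one by induction, and so is $Y$.
\end{proof}

\begin{Lemma}\label{Lem realisation}
If $Y_\bullet$ is a simplicial object in pointed connected profinite homotopy types, then $\lvert Y_\bullet\rvert$ is a connected profinite homotopy type.
\end{Lemma}

\begin{proof}
For $E$ extremally disconnected, $\lvert Y_\bullet\rvert(E)$ is the realisation of the pointed connected spaces $Y_n(E)$. The spectral sequence of \cite{Quillen}, \cite[Thm.~B.5]{BF} is natural in $E$, so it gives a first quadrant spectral sequence of condensed groups
\[
E^2_{p,q}=\pi_p(\pi_qY_\bullet)\Longrightarrow\pi_{p+q}\lvert Y_\bullet\rvert.
\]
Profinite groups are stable in condensed groups under kernels, images, and quotients by closed normal subgroups, so all terms are profinite. An extension of two profinite groups is a torsor under one over the other. It is therefore qcqs, hence a compact Hausdorff group, and it is totally disconnected. Thus $\lvert Y_\bullet\rvert$ has profinite homotopy groups, and Lemma \ref{Lem recognition} applies.
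\end{proof}

\subsection{Cones on classifying spaces}

\begin{Par}\label{Par free}
The functor $\Fh$ is left adjoint to the forgetful functor from profinite groups to pointed profinite sets. It preserves cofiltered limits, and it takes light sets to light groups. If $f\colon T\times S\to S'$ is a map of profinite sets such that each $f_t$ is pointed, then the induced map $T\times\Fh(S)\to\Fh(S')$ is continuous. Indeed, the composite of $f_t$ with a map from $S'$ to a finite group is locally constant in $t$.
\end{Par}

\begin{Def}\label{Def W}
Let $S\to G$ be a pointed map from a profinite set to a profinite group. The map $S\times\Zh\to G$ given by $(s,\nu)\mapsto s^\nu$ induces maps $S\wedge\Zh^n\to G^n$ on bar constructions, hence a map $S\wedge B\Zh\to BG$. We set
\[
W(G,S)=\cofib(S\wedge B\Zh\to BG),\qquad W(S)=W(\Fh(S),S).
\]
\end{Def}

\begin{Def}\label{Def C}
A \emph{family of groups} over a profinite set $T$ is a group object $K$ in profinite sets over $T$. Write $B_TK\to T$ for its relative classifying space, which has a canonical section. Given a profinite group $G$ and a homomorphism $K\to T\times G$ over $T$, we set
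\[
C(G,K)=T\amalg_{B_TK}BG\simeq\cofib(B_TK/T\to BG).
\]
If $G$ acts on a profinite set $H$, we set $Q(G,H)=(H/G)\amalg_{H_{hG}}BG$.
\end{Def}

\begin{Par}\label{Par stalk Q}
All of these spaces are connected, and we point them by the base point of $BG$. By \ref{Par transfer}, the stalk $Q(G,H)_e$ is obtained from $BG_e$ by attaching, for each element of $(H/G)_e$, a cone on the classifying space of the stabiliser of one of its lifts to $H_e$.
\end{Par}

\section{The classifying space of the Galois category}
In this section, we express $\Pc(X)$ in terms of the spaces $Q(G,H)$, and we compute it for the affine line. Countability is only needed for the statements about lightness.

\subsection{A presentation by profinite sets}

\begin{Par}\label{Par source}
Let $X$ be a qcqs scheme. A scheme is \emph{strictly profinite} if it is qcqs, reduced, and $0$-dimensional, with separably closed residue fields. We use the following results of \cite{vDdB}.
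\begin{enumerate}
\item A morphism $Z\to X$ from a strictly profinite scheme defines an object of $\GAL(X)(\lvert Z\rvert)$, compatibly with pullback. Every object of every category $\GAL(X)(S)$ arises in this way \cite[Thm.~5 and Rmk.~2.3.11]{vDdB}.
\item Such a morphism has a \emph{Henselisation} $Z\to V\to X$. Here $V$ is a cofiltered limit of affine \'etale $X$-schemes, $\pi_0(V)=\lvert Z\rvert$, and any $X$-morphism from $Z$ to another such limit extends uniquely to $V$. The formation of $V$ commutes with base change along maps of profinite sets $S\to\lvert Z\rvert$, and $V$ is countable if $X$ and $Z$ are \cite[Lem.~2.3.6, Lem.~2.3.13, and B.2]{vDdB}.
\item Morphisms in $\GAL(X)(S)$ correspond contravariantly to $X$-morphisms between the Henselisations that induce the identity on $S$ \cite[Prop.~2.3.12]{vDdB}.
\item There is a surjection $Z\to X$ with $Z$ strictly profinite, and $Z$ may be chosen countable if $X$ is \cite[Prop.~1.3.6 and its proof]{vDdB}.
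\end{enumerate}
\end{Par}

\begin{Par}\label{Par comparison map}
On an extremally disconnected set $E$, the space $\Pc(X)(E)$ is the classifying space of the category $\GAL(X)(E)$. The pro-\'etale exodromy theorem gives $\Map(\Pc(X),K)\simeq\Gamma(X_\proet,K)$ for every condensed space $K$; see also \cite[\S3]{HHLMMW}. If $K$ is constant and truncated, this agrees with $\Gamma(X_\et,K)$ \cite[Prop.~3.2.1]{vDdB}. Since $\Pe(X)$ pro-represents $\Gamma(X_\et,-)$ on $\mathcal S_\pi$, we obtain the map $c_X\colon\Pc(X)\to\Pe(X)$. It is initial among maps from $\Pc(X)$ to profinite homotopy types.
\end{Par}

\begin{Lemma}\label{Lem presentation}
Let $Z\to X$ be a surjection from a strictly profinite scheme to a qcqs scheme. Set $O=\lvert Z\rvert$, and let $z\in\GAL(X)(O)$ be the associated object. Then the functor
\[
S\mapsto\big\{(a,b,f)\ \big|\ a,b\colon S\to O,\ f\colon a^*z\to b^*z\big\}
\]
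is represented by a profinite set $M$. The nerve $N_\bullet$ of the internal category $(O,M)$ satisfies $\lvert N_\bullet\rvert\simeq\Pc(X)$. If $X$ and $Z$ are countable, then all $N_n$ are light.
\end{Lemma}

\begin{proof}
Let $V$ be the Henselisation of $Z\to X$. By \ref{Par source}(b) and (c), a morphism $a^*z\to b^*z$ is an $X$-morphism $V\times_{O,b}S\to V$ inducing $a$ on $\pi_0$. This is the same as an $X$-morphism $Z\times_{O,b}S\to V$ inducing $a$. Thus, for fixed $b$, the pairs $(a,f)$ correspond to the $Z$-morphisms $Z\times_{O,b}S\to Z\times_XV$.

The scheme $Z\times_XV$ is a cofiltered limit of qcqs \'etale $Z$-schemes, so it is strictly profinite. By \cite[Cor.~1.2.11]{vDdB}, the $Z$-morphisms above are the maps $S\to\lvert Z\times_XV\rvert$ over $O$. Hence $M=\lvert Z\times_XV\rvert$. If $X$ and $Z$ are countable, then $Z$ and $Z\times_XV$ are spectra of countable rings, so $O$ and $M$ are light.

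By construction, the functor $(O,M)(S)\to\GAL(X)(S)$ is fully faithful. An object of the target comes from a strictly profinite $X$-scheme $Z'$ with $\lvert Z'\rvert=S$. Choose a strictly profinite scheme $Z''$ surjecting onto $Z'\times_XZ$. Then $\lvert Z''\rvert\to S$ is surjective, and the pullback of our object to $\lvert Z''\rvert$ is also a pullback of $z$. If $S$ is extremally disconnected, this surjection has a section, so the functor is an equivalence. Taking classifying spaces gives $\lvert N_\bullet\rvert\simeq\Pc(X)$.
\end{proof}

\subsection{Geometrically unibranch schemes}

\begin{Par}\label{Par slice}
In the situation of Lemma \ref{Lem presentation}, assume that $X$ is irreducible, and choose $\eta\in O$ above the generic point $\xi$ of $X$. The endomorphisms of $\eta$ form the absolute Galois group $G$ of $\kappa(\xi)$. Let $H\subseteq M$ be the closed set of morphisms with target $\eta$, on which $G$ acts by composition. Let $H_\bullet$ be the nerve of the slice category over $\eta$. Thus $H_n=N_n\times_OH$ is the profinite $G$-set of chains $x_0\to\cdots\to x_n\to\eta$. In the countable case, $G$ and all $H_n$ are light.
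\end{Par}

\begin{Prop}\label{Prop unibranch}
If $X$ is qcqs, irreducible, and geometrically unibranch, then $H_n/G=N_n$ for all $n$, and
\[
\Pc(X)\simeq\lvert Q(G,H_\bullet)\rvert.
\]
\end{Prop}

\begin{proof}
For $x\in O$, the morphisms $x\to\eta$ are the $X$-morphisms from the geometric point $\eta$ to the strict Henselisation $X_{(x)}$. The latter is irreducible since $X$ is geometrically unibranch \cite[Tag 06DM]{Stacks}. Its fibre over $\xi$ is therefore the spectrum of a separable algebraic extension of $\kappa(\xi)$. Hence $\Hom(x,\eta)$ is a single $G$-orbit, which gives $H_n/G=N_n$.

For every $S$, the category $(O,M)(S)_{/\eta}$ has a terminal object, so $\lvert H_\bullet\rvert\simeq*$. Therefore $\lvert(H_\bullet)_{hG}\rvert\to BG$ is an equivalence, and
\[
\lvert Q(G,H_\bullet)\rvert\simeq\lvert N_\bullet\rvert\amalg_{\lvert(H_\bullet)_{hG}\rvert}BG\simeq\lvert N_\bullet\rvert.
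\]
We conclude by Lemma \ref{Lem presentation}.
\end{proof}

\subsection{The affine line}
Let $k$ be an algebraically closed field of characteristic $0$, and let $G$ be the absolute Galois group of $k(t)$. We need Douady's theorem \cite{Douady} in a form that keeps track of inertia. For $k=\mathbf C$, this form is proved in \cite[App.~C]{HHLMMW}.

\begin{Lemma}\label{Lem Douady}
There are topological generators $x_a\in G$ of inertia groups above the points $a\in k$ such that $a\mapsto x_a$ induces an isomorphism $\Fh(k_\infty)\xrightarrow{\sim}G$.
\end{Lemma}

\begin{proof}
The set $P_a$ of generators of inertia groups above $a$ is an image of $G\times\Zh^\times$, hence compact. For $\Sigma\subseteq k$ finite, let $G_\Sigma=\pi_1^\et(\A^1_k\setminus\Sigma)$. By \cite[Exp.~XIII, Cor.~2.12]{SGA1}, this is a free profinite group on suitable inertia generators above the points of $\Sigma$.

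Consider the set of $(x_a)\in\prod_{a\in k}P_a$ such that the $x_a$ for $a\in\Sigma$ generate $G_\Sigma$. It is closed and nonempty, and it shrinks as $\Sigma$ grows. By compactness, some $(x_a)$ works for all $\Sigma$. The surjections $\Fh(\Sigma_+)\to G_\Sigma$ are isomorphisms, because finitely generated profinite groups are Hopfian. Since $x_a$ maps to $1$ in $G_\Sigma$ for $a\notin\Sigma$, we may pass to the limit over $\Sigma$.
\end{proof}

\begin{Thm}\label{Thm line}
There is an equivalence $\Pc(\A^1_k)\simeq W(k_\infty)$.
\end{Thm}

\begin{proof}
Let $\widetilde X$ be the normalisation of $X=\A^1_k$ in the algebraic closure of $k(t)$, and let $\eta$ be its generic point. Choose $x_a$ as in Lemma \ref{Lem Douady}, and let $w_a\in\widetilde X$ be a point above $a$ whose inertia group is generated by $x_a$. The fibre of $\widetilde X$ over each $a$ is clopen in the constructible topology. Hence $O=\{w_a\}_{a\in k}\cup\{\eta\}$ is closed in that topology, and maps homeomorphically onto $\lvert X_\cons\rvert=k_\infty$. Let $Z$ be the corresponding closed subscheme of the strictly profinite scheme $\widetilde X_\cons$ of \cite[Def.~B.1]{vDdB}. We apply Proposition \ref{Prop unibranch} to $Z\to X$.

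Every chain in $N_n$ either consists of identities or ends at $\eta$, and $G$ acts freely on the part of $H_n$ above the chains ending at $\eta$. By \ref{Par transfer}, the same holds on stalks. Attaching a cone on a contractible space changes nothing, so \ref{Par stalk Q} shows that the degeneracy $Q(G,H_0)\to Q(G,H_n)$ is an equivalence. Thus $\Pc(X)\simeq Q(G,H)$.

The local rings of $\widetilde X$ are strictly Henselian, so $\GAL(\widetilde X)$ is the profinite poset $\lvert\widetilde X_\cons\rvert$ \cite[Lem.~1.2.13 and Ex.~2.1.12]{vDdB}, whose greatest element is $\eta$. The functor $\GAL(\widetilde X)\to\GAL(X)$ therefore gives a continuous section $h\colon O\to H$. The stabiliser of $h(w_a)$ is the inertia group of $w_a$, and the stabiliser of $h(\eta)$ is trivial. Identifying $O$ with $k_\infty$ and setting $x_\infty=1$, we get a continuous surjection
\[
O\times\Zh\to\{(a,g)\in O\times G\mid g\,h(a)=h(a)\},\qquad(a,\nu)\mapsto(a,x_a^\nu).
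\]
Two elements with the same image are either equal or both lie above $\infty$. By \ref{Par transfer}, these statements also hold on stalks. So for $a\in O_e\setminus\{\infty\}$, the stabiliser of $h(a)$ in $G_e$ is identified with $\Zh_e$.

Let $Y=(O\times B\Zh)/(\{\infty\}\times B\Zh)$. The section $h$ and the surjection above define a map $Y\to H_{hG}$ over $O$, and we have just seen that it is an equivalence on stalks. The cofibre of the canonical section $O\to Y$ is $O\wedge B\Zh$. We conclude that
\[
Q(G,H)\simeq O\amalg_YBG\simeq\cofib(O\wedge B\Zh\to BG)=W(k_\infty).\qedhere
\]
\end{proof}

\section{Contracting the affine line}
After recording the formal properties of $L$ in \S3.1, we prove in \S3.2 that $W(S)$ is acyclic for every light $S$. This is applied to orbit spaces in \S3.3 and to schemes in \S3.4.

\subsection{The nullification functor}

\begin{Def}
Let $W=\Pc(\A^1_{\Qb})$, so that $W\simeq W(\Nb)$ by Theorem \ref{Thm line}. A condensed space $Z$ is \emph{null} if it is local with respect to the projections $S\times W\to S$ for all profinite sets $S$. The inclusion of null spaces has a left adjoint $L$ \cite[Prop.~5.5.4.15]{HTT}. A map is an \emph{$L$-equivalence} if $L$ inverts it, and $Y$ is \emph{acyclic} if $LY\simeq*$.
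\end{Def}

\begin{Par}\label{Par formal}
If $Z$ is null, then so is $Z^Y$ for every $Y$. This has the following formal consequences.
\begin{enumerate}
\item $L$-equivalences are stable under colimits, retracts, and finite products, and $L$ preserves finite products.
\item Pointed acyclic spaces are stable under retracts, pointed colimits, and smash products with arbitrary pointed condensed spaces. If $E$ is acyclic, then $Y\to Y/E$ is an $L$-equivalence for every map $E\to Y$.
\item A pointed space $E$ is acyclic if and only if $\Map_*(E,Z)\simeq*$ for every pointed null space $Z$.
\end{enumerate}
Since $W$ is connected, all condensed sets are null, so $L$ does not change $\pi_0$.
\end{Par}

\begin{Lemma}\label{Lem null}
The following condensed spaces are null:
\begin{enumerate}
\item profinite homotopy types;
\item $B\Gamma$, for a quasi-separated condensed group $\Gamma$;
\item $K(M,n)$, for a solid abelian group $M$.
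\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), it suffices to treat a $\pi$-finite space $K$, since null spaces are stable under limits. If $S=\lim S_i$ is profinite, then $K^S$ is the constant sheaf on the truncated space $\colim K^{S_i}$. The profinite \'etale homotopy type of $\A^1_{\Qb}$ is trivial, so
\[
\Map(W,K^S)\simeq\colim\Gamma\big((\A^1_{\Qb})_\et,K^{S_i}\big)\simeq\colim K^{S_i}\simeq K(S).
\]

For (b), it suffices to show that the fibre of the evaluation map $(B\Gamma)^W\to B\Gamma$ is trivial. This fibre is the sheaf of homomorphisms $\pi_1W\to\Gamma$. A section over $S$ is determined by a map $S\times\Fh(\Nb)\to\Gamma$ that is a homomorphism in the second variable and trivial on $S\times\{n\}$ for each $n\in\mathbf N$. The preimage of $1$ is a closed subset because $\Gamma$ is quasi-separated. It is also dense, so it is everything.

For (c), write $W=\lvert N_\bullet\rvert$ as in Lemma \ref{Lem presentation}. The groups of continuous functions $N_n\to\mathbf Z$ form a complex of free abelian groups computing $R\Gamma((\A^1_{\Qb})_\et,\mathbf Z)=\mathbf Z$. The derived solidification of $\mathbf Z[W]$ is the dual of this complex, hence is $\mathbf Z$. Therefore $R\underline{\Hom}(\mathbf Z[W],M)\simeq M$; see \cite[Thm.~5.8 and Cor.~6.1]{CS}.
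\end{proof}

The next lemma is proved for ordinary spaces in \cite[\S1.H]{Farjoun}, and the same argument applies here.

\begin{Lemma}\label{Lem fibre}
If $Y$ is pointed and connected, then the fibre $E$ of $Y\to LY$ is acyclic.
\end{Lemma}

\begin{proof}
Write $LY=B\Gamma$, where $\Gamma=\Omega LY$ is null. Then $Y\simeq E_{h\Gamma}$. Since $L$ preserves finite products, $\Gamma$ acts on $LE$, and $Y\to Y'=(LE)_{h\Gamma}$ is an $L$-equivalence. The map $Y'\to(Y')^W$ lies over the equivalence $B\Gamma\to(B\Gamma)^W$. It is an equivalence on the fibre over the base point, hence an equivalence. So $Y'$ is null, which forces $Y'\to B\Gamma$ to be an equivalence. Thus $LE\simeq*$.
\end{proof}

\subsection{Free groups on light profinite sets}
The spaces $W(S)$ for $S$ finite are retracts of $W(\Nb)$, so they are acyclic. We first use this to replace $S\wedge B\Zh$ by the classifying space of a group.

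\begin{Def}\label{Def bounded}
Let $S$ be a pointed profinite set, and let $\Fh_m$ be the free profinite group of rank $m$. Write $\Fh(S)_{\leq m}$ for the image of the substitution map $S^m\times\Fh_m\to\Fh(S)$, which is a closed subset. The \emph{group of bounded words} is the condensed subgroup
\[
F(S)=\colim_m\Fh(S)_{\leq m}\subseteq\Fh(S).
\]
\end{Def}

The map of Definition \ref{Def W} factors as
\[
S\wedge B\Zh\xrightarrow{\ i_S\ }BF(S)\xrightarrow{\ j_S\ }B\Fh(S).
\]
A homomorphism $\Fh(S)\to\Fh(S')$ that takes $S$ into $\Fh(S')_{\leq2}$ takes $\Fh(S)_{\leq m}$ into $\Fh(S')_{\leq2m}$. It therefore restricts to a homomorphism $F(S)\to F(S')$.

\begin{Lemma}\label{Lem bounded}
For every pointed profinite set $S$, the cofibre of $i_S$ is acyclic.
\end{Lemma}

\begin{proof}
We use Segal's prolongation of $\Gamma$-spaces \cite{Segal}. For a functor $\Phi$ from finite pointed sets to pointed condensed spaces, form the coend
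\[
\Phi\langle S\rangle=\int^A\underline{\Map}_*(A,S)_+\wedge\Phi(A),
\]
where $\underline{\Map}_*(A,S)$ is a finite power of $S$. Its stalk at $e$ is the colimit of $\Phi(A)_e$ over all pointed maps $A\to S_e$. By cofinality, this is the filtered colimit over the finite pointed subsets $A\subseteq S_e$.

For $\Phi(A)=A\wedge B\Zh$, it follows that $\Phi\langle S\rangle\simeq S\wedge B\Zh$. For $\Phi(A)=B\Fh(A)$, substitution gives a map $\Phi\langle S\rangle\to BF(S)$, and we claim that it is an equivalence. By definition, $F(S)_e$ is the union of the images of the groups $\Fh(A)_e$ for $A\subseteq S_e$. So it suffices to see that each $\Fh(A)_e\to\Fh(S)_e$ is injective.

A finite pointed subset of $S$ is a retract of $S$, so its free profinite group embeds in $\Fh(S)$. Hence the closed set
\[
\{(s_1,\ldots,s_m,w)\in S^m\times\Fh_m\mid w(s_1,\ldots,s_m)=1\}
\]
is contained in the union of the finitely many closed sets $\{w=1\}$, $\{s_p=*\}$, and $\{s_p=s_q\}$ for $p\neq q$. By \ref{Par transfer}, the same holds on stalks, which proves the claim.

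Thus the cofibre of $i_S$ is $\Phi\langle S\rangle$ for $\Phi(A)=W(A)$. It is acyclic by \ref{Par formal}(b).
\end{proof}

\begin{Par}\label{Par Sigma}
Call a pointed map $f$ a \emph{$\Sigma$-equivalence} if its suspension is an $L$-equivalence. These maps satisfy two-out-of-three. If $\cofib(f)$ is acyclic, then $f$ is a $\Sigma$-equivalence, because $\Sigma f$ is a pushout of $\cofib(f)\to*$. Thus $i_S$ is always a $\Sigma$-equivalence, and so is $j_S$ whenever $W(S)$ is acyclic.
\end{Par}

\begin{Lemma}\label{Lem theta}
Let $S$ be a pointed profinite set. Let $\theta$ be the endomorphism of $F(S\wedge\Nb)$ given on generators by $(s,n)\mapsto(s,n+1)^{-1}(s,n)$. Then $B\theta$ is a $\Sigma$-equivalence.
\end{Lemma}

\begin{proof}
Write $x_n$ for the generators of $\Fh(\Nb)$, and let $\theta_0$ be the endomorphism $x_n\mapsto x_{n+1}^{-1}x_n$. For each $m$, it induces an automorphism of the quotient obtained by killing the $x_n$ with $n>m$. Hence $\theta_0$ is an automorphism of $\Fh(\Nb)$. Since $j_{\Nb}$ is a $\Sigma$-equivalence, so is the self-map of $BF(\Nb)$ induced by $\theta_0$.

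By \ref{Par free}, the homomorphisms $x_n\mapsto(s,n)$ depend continuously on $s\in S$. They define a map $u\colon S\wedge BF(\Nb)\to BF(S\wedge\Nb)$ satisfying
\[
u\circ(S\wedge i_{\Nb})=i_{S\wedge\Nb},\qquad u\circ(S\wedge B\theta_0)=B\theta\circ u.
\]
Smashing with $S$ preserves $\Sigma$-equivalences. So the first relation shows that $u$ is a $\Sigma$-equivalence, and then the second shows that $B\theta$ is one.
\end{proof}

\begin{Prop}\label{Prop free acyclic}
If $S$ is a pointed light profinite set, then $W(S)$ is acyclic.
\end{Prop}

\begin{proof}
Write $S=\lim S_n$ for a tower of surjections of finite pointed sets with $S_0=*$, and choose pointed sections $S_n\to S_{n+1}$. This realises the $S_n$ as an increasing sequence of subsets of $S$. The retractions $r_n\colon S\to S_n$ converge uniformly to the identity and satisfy $r_nr_m=r_{\min(n,m)}$. Let $D=\bigcup_nS_n\setminus\{*\}$. Then $D_\infty$ is a retract of $\Nb$, so $W(D_\infty)$ is acyclic.

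Define a homomorphism
\[
\delta\colon\Fh(D_\infty)\to\Fh(S),\qquad d\mapsto d\cdot r_n(d)^{-1}\quad\text{for }d\in S_{n+1}\setminus S_n.
\]
This formula defines an automorphism of each $\Fh(S_n)$. These automorphisms intertwine the maps collapsing $S_{n+1}\setminus S_n$ to the base point with the maps $r_n$. Their limit is $\delta$, which is therefore well defined and an isomorphism. It restricts to a homomorphism $F(D_\infty)\to F(S)$, which we also denote by $\delta$.

We first show that $j_S$ is a $\Sigma$-equivalence. Define $\epsilon\colon S\wedge\Nb\to D_\infty$ by sending $(s,n)$ to $r_{n+1}(s)$ if $n<\infty$ and $r_{n+1}(s)\notin S_n$, and to $\infty$ otherwise. It is continuous since the preimage of each $d\in D$ is clopen. Let $\iota\colon S\to S\wedge\Nb$ be the map $s\mapsto(s,0)$, and define
\[
\tau\colon\Fh(S\wedge\Nb)\to\Fh(S),\qquad(s,n)\mapsto s\cdot r_n(s)^{-1}.
\]
All of these maps preserve bounded words. We have $\tau\iota=\mathrm{id}$, and $\tau\theta=\delta\epsilon$ because both sides send $(s,n)$ to $r_{n+1}(s)r_n(s)^{-1}$.

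Write $[\phi]$ for the homotopy class of $L\Sigma B\phi$, where $\phi$ is a homomorphism between groups of bounded words. By Lemma \ref{Lem theta}, the class $[\theta]$ is invertible, and
\[
[\delta][\epsilon][\theta]^{-1}[\iota]=[\tau][\iota]=\mathrm{id}.
\]
So $[\delta]$ has a right inverse. On the other hand, $j_S\circ B\delta$ is the composite of $j_{D_\infty}$ with an equivalence, hence is a $\Sigma$-equivalence. So $[\delta]$ also has a left inverse. Thus $[\delta]$ is invertible, and $j_S$ is a $\Sigma$-equivalence.

Now let $Z$ be a pointed null space. Then $\Map_*(W(S),Z)$ is the fibre over the constant map of
\[
\rho\colon\Map_*(B\Fh(S),Z)\to\Map_*(S\wedge B\Zh,Z).
\]
Since $j_S\circ i_S$ is a $\Sigma$-equivalence, $\Omega\rho$ is an equivalence. Hence $\rho$ is an equivalence between the components of the constant maps. It remains to show that a map $f\colon B\Fh(S)\to Z$ is nullhomotopic whenever $\rho(f)$ is.

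If $\rho(f)$ is nullhomotopic, then $f\circ j_S$ factors through the cofibre of $i_S$, so it is nullhomotopic by Lemma \ref{Lem bounded}. Let $f'\colon B\Fh(D_\infty)\to Z$ be the composite of $f$ with the equivalence given by $\delta$. Its restriction to $D_\infty\wedge B\Zh$ is $f\circ j_S\circ B\delta\circ i_{D_\infty}$, which is nullhomotopic. So $f'$ factors through the acyclic space $W(D_\infty)$. Hence $f'$, and therefore $f$, is nullhomotopic. We conclude by \ref{Par formal}(c).
\end{proof}

\subsection{Orbit spaces}
We now prove Theorem \ref{thm 5}, by attaching cones along increasingly general families of subgroups.

\begin{Def}
A pointed connected condensed space $Y$ is \emph{good} if $LY$ is a profinite homotopy type.
\end{Def}

\begin{Lemma}\label{Lem good}
If $Y_\bullet$ is a simplicial pointed condensed space and all $Y_n$ are good, then $\lvert Y_\bullet\rvert$ is good.
\end{Lemma}

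\begin{proof}
The map $\lvert Y_\bullet\rvert\to\lvert LY_\bullet\rvert$ is an $L$-equivalence. Its target is a profinite homotopy type by Lemma \ref{Lem realisation}, hence null by Lemma \ref{Lem null}(a).
\end{proof}

\begin{Lemma}\label{Lem cyclic}
Let $S\to G$ be a pointed map from a light profinite set to a light profinite group. Then $W(G,S)$ is good.
\end{Lemma}

\begin{proof}
First suppose that $G=\Fh(S)\amalg\Gamma$ for a light profinite group $\Gamma$, with the canonical map from $S$. Comparing universal properties gives $G\cong\Fh(\Gamma_+\wedge S)\rtimes\Gamma$. The group $\Gamma$ acts on the diagram
\[
*\longleftarrow\Gamma_+\wedge S\wedge B\Zh\longrightarrow B\Fh(\Gamma_+\wedge S),
\]
and taking homotopy orbits gives the diagram
\[
B\Gamma\longleftarrow B\Gamma\vee(S\wedge B\Zh)\longrightarrow BG,
\]
whose left map collapses the second summand. Taking pushouts, we get $W(\Gamma_+\wedge S)_{h\Gamma}\simeq W(G,S)$. The projection $W(\Gamma_+\wedge S)_{h\Gamma}\to B\Gamma$ is the realisation of the maps $\Gamma^n\times W(\Gamma_+\wedge S)\to\Gamma^n$. These are $L$-equivalences by Proposition \ref{Prop free acyclic}. Hence $LW(G,S)\simeq B\Gamma$.

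In general, consider the category of light profinite groups equipped with a pointed map from $S$. The forgetful functor to pointed light profinite sets has the left adjoint $A\mapsto\Fh(S)\amalg\Fh(A)$. Let $G_\bullet\to G$ be the associated comonad resolution. It is split as an augmented simplicial profinite set, so $\lvert G_\bullet^m\rvert\simeq G^m$ for all $m$, and hence $\lvert BG_\bullet\rvert\simeq BG$. Therefore $W(G,S)\simeq\lvert W(G_\bullet,S)\rvert$. Each $W(G_n,S)$ is good by the first case, so Lemma \ref{Lem good} applies.
\end{proof}

\begin{Def}
Let $T$ be a profinite set and $A$ a pointed profinite set. A closed subset $R\subseteq T\times A$ containing $T\times\{*\}$ is \emph{split} if there is a retraction $T\times A\to R$ over $T$.
\end{Def}

\begin{Lemma}\label{Lem split}
Let $G$ be a light profinite group, let $T$ be a light profinite set, and let $K\subseteq T\times G$ be a split family of subgroups. Then $C(G,K)$ is good.
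\end{Lemma}

\begin{proof}
If $R\subseteq T\times A$ is split by a retraction $r$, then the maps $\Fh(r_t)$ form a continuous idempotent of $T\times\Fh(A)$ by \ref{Par free}. Its image is a split family of subgroups with fibres $\Fh(R_t)$.

Let $\Fh^{\bullet+1}(G)\to G$ be the comonad resolution obtained by iterating $\Fh$. By the previous paragraph and induction, the groups $\Fh^{n+1}(K_t)$ form a split family $K_n\subseteq T\times\Fh^{n+1}(G)$; here $K_{-1}=K$. The face maps, degeneracies, and extra degeneracies of the resolution are natural, so they preserve these subfamilies. Hence $K_\bullet\to K$ is a split augmented simplicial object in profinite sets over $T$. It follows that $\lvert B_TK_\bullet\rvert\simeq B_TK$, and so $\lvert C(G,K_\bullet)\rvert\simeq C(G,K)$. By Lemma \ref{Lem good}, it suffices to show that each $C(G,K_n)$ is good.

Set $A=\Fh^n(G)$ and $R=K_{n-1}\subseteq T\times A$. Taking profinite powers of the generators gives a map
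\[
(R/T)\wedge B\Zh\to B_TK_n/T.
\]
Since $R$ is split, this map is a retract of $T_+\wedge A\wedge B\Zh\to T_+\wedge B\Fh(A)$. Its cofibre $E$ is thus a retract of $T_+\wedge W(A)$, hence acyclic by Proposition \ref{Prop free acyclic}. Composing with $B_TK_n/T\to BG$ gives a cofibre sequence
\[
E\to W(G,R/T)\to C(G,K_n).
\]
So the second map is an $L$-equivalence, and its source is good by Lemma \ref{Lem cyclic}.
\end{proof}

A closed family of subgroups varies only upper semicontinuously, so it need not be split. We resolve it by the families of subgroups that it contains.

\begin{Lemma}\label{Lem families}
Let $G$ be a light profinite group, let $T$ be a light profinite set, and let $I\subseteq T\times G$ be any closed family of subgroups. Then $C(G,I)$ is good.
\end{Lemma}

\begin{proof}
Write $G=\lim G_m$ for a tower of surjections of finite groups with $G_0=1$. The closed subgroups of $G$ form the light profinite set $\Sub(G)=\lim\Sub(G_m)$. We claim that the universal family $U=\{(K,g)\mid g\in K\}\subseteq\Sub(G)\times G$ is split.

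Choose a total order on each $G_m$. Given $(K,g)\in\Sub(G)\times G$ with images $(K_m,g_m)$, define $y_m\in K_m$ inductively. If $g_m\in K_m$, set $y_m=g_m$. Otherwise, let $y_m$ be the least element of $K_m$ above $y_{m-1}$. The $y_m$ are compatible, and $y_m$ depends only on $(K_m,g_m)$. So $r_K(g)=(y_m)_m$ is a continuous retraction onto $U$, proving the claim.

Now let
\[
J_n=\{(t,K^0,\ldots,K^n)\in T\times\Sub(G)^{n+1}\mid K^0\subseteq\cdots\subseteq K^n\subseteq I_t\}.
\]
This is a closed subset, since $K\subseteq I_t$ holds if and only if $(t,r_K(g))\in I$ for all $g\in G$. Let $U_n\subseteq J_n\times G$ be the split family with fibres $K^0$. The $J_n$ and the $B_{J_n}U_n$ form simplicial objects, where the face $d_0$ uses the inclusion $K^0\subseteq K^1$. We claim that the augmentations
\[
\lvert J_\bullet\rvert\to T,\qquad\lvert B_{J_\bullet}U_\bullet\rvert\to B_TI
\]
are equivalences.

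The projections $J_0\to T$ and $U_0\to I$ are surjective, and so is
\[
\{(t,K,K',K'')\mid K,K'\subseteq K''\subseteq I_t\}\to J_0\times_TJ_0;
\]
in each case, one may take the subgroup $I_t$ itself. By \ref{Par transfer}, these maps are surjective on stalks. Thus, for $t\in T_e$, the fibre of $(J_\bullet)_e$ over $t$ is the nerve of a directed poset $P$. Moreover, the fibres of $(U_0)_e$ form an increasing family of subgroups of $G_e$ indexed by $P$, whose union is the fibre of $I_e$ over $t$. The nerve of a directed poset is contractible, and $B$ preserves filtered colimits of groups. This proves the claim.

Therefore $C(G,I)\simeq\lvert C(G,U_\bullet)\rvert$, which is good by Lemmas \ref{Lem split} and \ref{Lem good}.
\end{proof}

\begin{Thm}\label{Thm orbit}
Let $G$ be a light profinite group acting on a light profinite set $H$. Then $Q(G,H)$ is good.
\end{Thm}

\begin{proof}
Let $T_\bullet$ be the \v Cech nerve of $H\to H/G$, and set $Y_n=H_{hG}\times_{H/G}T_n$. Then $\lvert T_\bullet\rvert\simeq H/G$, and $\lvert Y_\bullet\rvert\simeq H_{hG}$ because colimits are universal. Hence
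\[
Q(G,H)\simeq\lvert T_\bullet\amalg_{Y_\bullet}BG\rvert.
\]
By \ref{Par transfer}, the map $Y_n\to T_n$ has connected fibres, and the first projection $T_n\to H$ gives it a section. So $Y_n\simeq B_{T_n}I_n$ over $T_n\times BG$, where $I_n\subseteq T_n\times G$ is the closed family of stabilisers of the first coordinate. The $n$-th term above is therefore $C(G,I_n)$, and we conclude by Lemmas \ref{Lem families} and \ref{Lem good}.
\end{proof}

\subsection{The comparison theorem}

\begin{Thm}\label{Thm comparison}
Let $X$ be a countable geometrically unibranch scheme with finitely many irreducible components. Then $c_X$ induces an equivalence $L\Pc(X)\simeq\Pe(X)$, and the fibres of $c_X$ are acyclic.
\end{Thm}

\begin{proof}
The irreducible components of $X$ are disjoint, and both $\Pc$ and $\Pe$ take finite disjoint unions to coproducts. Since $\Pe(X)$ is null and $L$-equivalences are stable under coproducts, we may assume that $X$ is irreducible.

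By \ref{Par source}(d) and Proposition \ref{Prop unibranch}, we have $\Pc(X)\simeq\lvert Q(G,H_\bullet)\rvert$ with $G$ and all $H_n$ light. By Theorem \ref{Thm orbit} and Lemma \ref{Lem good}, the space $L\Pc(X)$ is a profinite homotopy type. All profinite homotopy types are null, so $\Pc(X)\to L\Pc(X)$ is initial among maps to profinite homotopy types. By \ref{Par comparison map}, it is therefore identified with $c_X$. The last statement follows from Lemma \ref{Lem fibre}.
\end{proof}

\begin{Rmk}
Together with Lemma \ref{Lem null}(b), this recovers \cite[Thm.~1.10]{HHLMMW} for countable schemes; that result was not used in the proof.
\end{Rmk}

\section{Formal properties of the corrected homotopy type}
Recall that $\Pi^+(X)=L\Pc(X)$. In \S4.1, we extend the main theorems of \'etale homotopy theory to $\Pi^+$ on singular varieties. In \S4.2, we characterise $L$ by the K\"unneth formula.

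\subsection{Singular varieties}

\begin{Par}\label{Par inputs}
We use the following known results.
\begin{enumerate}
\item If $X_\bullet\to X$ is a hypercover of a qcqs scheme for the topology of integral surjections, then $\lvert\Pc(X_\bullet)\rvert\simeq\Pc(X)$ \cite[Cor.~6.16]{HHLMMW}.
\item If $X$ is qcqs and connected with finitely many irreducible components, then $\Pc(X)$ is connected and the Noohi completion of $\pi_1\Pc(X)$ is $\pi_1^\proet(X)$ \cite[Thm.~1.6 and Thm.~1.9]{HHLMMW}.
\item If $X$ and $Y$ are qcqs over an algebraically closed field $k$, and $k$ has characteristic $0$ or $X$ is proper, then $\Pe(X\times_kY)\simeq\Pe(X)\times\Pe(Y)$. This is due to Orgogozo and Chough; see \cite[Prop.~0.8 and Prop.~0.9]{HHW}.
\item If $X$ is of finite type over $\mathbf C$, then $\Pe(X)\simeq X(\mathbf C)^\wedge$ \cite[Thm.~12.9]{AM}.
\end{enumerate}
By a \emph{finite hypercover}, we mean a hypercover for the topology of finite surjections. Every scheme of finite type over a field has a finite hypercover by normal schemes, by the finiteness of normalisation and the construction of \cite[\S6.2]{Deligne}.
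\end{Par}

\begin{Thm}\label{Thm singular}
Let $X$ and $Y$ be schemes of finite type over a countable algebraically closed field $k$, and let $X_\bullet\to X$ be a finite hypercover by normal schemes.
\begin{enumerate}
\item If $X$ is connected, then $\pi_1\Pc(X)$ and $\pi_1\Pi^+(X)$ have the same homomorphisms to any quasi-separated condensed group. In particular, the Noohi completion of $\pi_1\Pi^+(X)$ is $\pi_1^\proet(X)$.
\item We have $\Pi^+(X)\simeq L\lvert\Pe(X_\bullet)\rvert$. If $k\subseteq\mathbf C$, then $\Pi^+(X)\simeq L\lvert X_\bullet(\mathbf C)^\wedge\rvert$.
\item If $k$ has characteristic $0$ or $X$ is proper, then the maps
\[
\Pi^+(X\times_kY)\to\Pi^+(X)\times\Pi^+(Y),\qquad\Pi^+(X_{k'})\to\Pi^+(X)
\]
are equivalences, where $k'\supseteq k$ is any countable algebraically closed field.
\end{enumerate}
\end{Thm}

\begin{proof}
The first statement of (a) follows from Lemma \ref{Lem null}(b). Noohi groups are Hausdorff, hence quasi-separated, so the second follows from \ref{Par inputs}(b).

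The maps $c_{X_n}$ are $L$-equivalences by Theorem \ref{Thm comparison}, hence so is their realisation. With \ref{Par inputs}(a), this gives the first statement of (b). If $k\subseteq\mathbf C$, then \ref{Par inputs}(c) with $Y=\Spec\mathbf C$ and \ref{Par inputs}(d) give $\Pe(X_\bullet)\simeq X_\bullet(\mathbf C)^\wedge$.

For (c), choose a finite hypercover $Y_\bullet\to Y$ by normal schemes. Since $k$ is algebraically closed, the schemes $X_n\times_kY_n$ are normal, and they form a finite hypercover of $X\times_kY$. If $X$ is proper, then so is each $X_n$. By (b) and \ref{Par inputs}(c), we get
\[
\Pi^+(X\times_kY)\simeq L\lvert\Pe(X_\bullet)\times\Pe(Y_\bullet)\rvert\simeq L\lvert\Pe(X_\bullet)\rvert\times L\lvert\Pe(Y_\bullet)\rvert,
\]
because both geometric realisation and $L$ preserve finite products. Likewise, $(X_\bullet)_{k'}$ is a finite hypercover of $X_{k'}$ by normal schemes, and $\Pe((X_n)_{k'})\simeq\Pe(X_n)$ by \ref{Par inputs}(c) with $Y=\Spec k'$.
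\end{proof}

\begin{Rmk}
In characteristic $0$, part (c) gives $\Pi^+(X\times\A^1)\simeq\Pi^+(X)$. Part (a) shows that the unibranch hypothesis cannot be dropped from Theorem \ref{Thm comparison}. Indeed, the projective nodal cubic over $\Qb$ has pro-\'etale fundamental group $\mathbf Z$, so its homotopy type $\Pi^+$ is not profinite.
\end{Rmk}

\subsection{The universal property}

\begin{Thm}\label{Thm universal}
Let $L'$ be a localisation of $\Cond(\mathcal S)$ onto a reflective subcategory, and assume that $L'$ preserves finite products. Then the following are equivalent:
\begin{enumerate}
\item $L'W\simeq*$.
\item $L'$ inverts every $L$-equivalence.
\item $L'$ inverts $c_X$ for every scheme $X$ as in Theorem \ref{Thm comparison}.
\item $L'$ inverts $\Pc(X\times Y)\to\Pc(X)\times\Pc(Y)$ for all $X$ and $Y$ of finite type over $\Qb$.
\item $L'$ inverts $\Pc(\A^2_{\Qb})\to W\times W$.
\end{enumerate}
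\end{Thm}

\begin{proof}
If (a) holds, then $L'$ inverts all projections $S\times W\to S$. So every $L'$-local object is null, which gives (b). Theorems \ref{Thm comparison} and \ref{Thm singular} show that (b) implies (c) and (d). Clearly (d) implies (e), and (c) implies (a) because $\Pe(\A^1_{\Qb})\simeq*$.

Assume (e). For $a\in\{0,1\}$, let $s_a\colon W\to\Pc(\A^2_{\Qb})$ be induced by $x\mapsto(a,x)$. The points $0$ and $1$ lie in the same component of $W(*)$, so the composites of $s_0$ and $s_1$ with the map to $W\times W$ are homotopic. Hence $L's_0\simeq L's_1$. Composing with the map induced by multiplication $\A^2\to\A^1$, we find that the identity of $L'W$ is homotopic to a constant map. This proves (a).
\end{proof}

\end{document}
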